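\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathscr{L}_1}
\newcommand{\NY}{\widehat{\mathrm{N}}_{\YY}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dTV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\dKR}{\mathbf{d}_{\mathbf{KR}}}
\DeclareMathOperator{\dom}{dom}

\title{Functional Poisson approximation in Kantorovich--Rubinstein distance by Lindeberg's method}
\author{Claude}
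\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric function of $k$ variables, evaluated at the $k$-element subsets of a Poisson or binomial process, produces a new point process. Decreusefond, Schulte and Th\"ale bounded its Kantorovich--Rubinstein distance to a Poisson process in terms of its intensity measure and the second moment of its total mass. An elementary proof of their theorem is given for both kinds of input. It consists of a telescoping sum and a first-order Taylor estimate, and it does not use Stein's method. The second-moment term in the bound is halved, which is optimal for Poisson input, and the additional constant $6^kk!$ for binomial input is reduced to $k^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Lindeberg \cite{Lindeberg} proved the central limit theorem by exchanging the summands for Gaussian variables one at a time. Each exchange costs little because the leading terms of two Taylor expansions have the same expectation. The purpose of this paper is to show that the same device gives a short proof of the functional Poisson approximation theorem of Decreusefond, Schulte and Th\"ale \cite[Theorem 3.1]{DST}.

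We first sketch the setting, leaving the details to Section \ref{sec:main}. Let $\mu$ be a Poisson or binomial process on a space $\XX$, and let $f$ be a symmetric map from a subset $\dom f$ of $\XX^k$ to a space $\YY$. The object of study is
\[
\xi=\frac1{k!}\sum_{x\in\mu^k_{\neq}\cap\dom f}\delta_{f(x)},
\]
where $x$ runs through $k$-tuples of distinct points of $\mu$. Sums over the points of $\xi$ are U-statistics, and many extremal quantities of stochastic geometry are extreme points of such a process. Write $\bL$ for the intensity measure of $\xi$, and let $\zeta$ be a Poisson process with finite intensity measure $\bM$. For Poisson input, our form of the theorem reads
\begin{equation}\label{eq:intro}
\dKR(\xi,\zeta)\le\dTV(\bL,\bM)+\big(\operatorname{Var}\xi(\YY)-\bE\xi(\YY)\big).
\end{equation}
In \cite{DST} the bracket is multiplied by $2$. A similar bound holds for binomial input.

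The proofs of this theorem known to us rest on Stein's method. Following Barbour and Brown \cite{BB}, the argument in \cite{DST} constructs a spatial birth--death process, establishes commutation and ergodic properties of its semigroup, and analyses the resulting Stein identity with the Mecke formula. Binomial input needs a further comparison between samples of sizes $n$ and $n-k$. Bobrowski, Schulte and Yogeshwaran \cite[Section 3]{BSY} recover the Poisson case from a general Palm coupling bound, whose proof uses the same semigroup. Pianoforte and Turin \cite{PT} obtain an analogue for Poisson input in another metric, by solving a one-dimensional Stein equation in each coordinate of a vector of counts.

Our argument runs as follows. For binomial input, $\xi$ is a sum of pieces indexed by the $k$-element subsets of $\{1,\dots,n\}$, and each piece is independent of those whose index sets are disjoint from its own. We exchange the pieces one by one for independent Poisson processes with the same intensity measures. The first-order terms cancel, and the remainders add up to the asserted bound. A Poisson input is a superposition of $n$ independent, identically distributed processes for every $n$, so the same computation applies and we let $n\to\infty$. Besides Kantorovich duality, only textbook properties of Poisson processes are needed.

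Several ingredients have predecessors. The closest in method are the papers of Boutsikas \cite{Bou} and of Boutsikas and Vaggelatou \cite{BV}. They treat (compound) Poisson approximation of locally dependent random variables in total variation without Stein's method. The first introduces a coupling inequality of which \eqref{eq:second} below is a Lipschitz counterpart, and the second combines that inequality with Lindeberg's method. A telescoping argument for dependent indicators also appears in Chazottes and Collet \cite{CC}. The closest in statement to our Proposition \ref{prop:replace} is the work of Chen and Xia \cite{CX} on locally dependent superpositions. By Stein's method they obtain the same bound for the weaker total variation distance, extending the estimates of Arratia, Goldstein and Gordon \cite{AGG}. The dependence structure of a U-statistic was exploited for Poisson approximation by Barbour and Eagleson \cite{BE}. Our contribution is to run the replacement directly on point configurations, with Lipschitz test functions, and to deduce from it both cases of the theorem with smaller constants.

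Section \ref{sec:prelim} fixes notation, and Section \ref{sec:main} states the theorem. The replacement argument is carried out in Section \ref{sec:replace} and applied in Section \ref{sec:proof}. Section \ref{sec:sharp} shows that the constant in \eqref{eq:intro} is optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Configuration spaces}
Throughout, $\XX$ and $\YY$ are locally compact second countable Hausdorff spaces with their Borel $\sigma$-fields. The set $\NY$ of finite counting measures on $\YY$ carries the $\sigma$-field generated by the evaluation maps. For finite measures on $\YY$ we put
\[
|\nu|:=\nu(\YY),\qquad \dTV(\nu_1,\nu_2):=\sup_{A}|\nu_1(A)-\nu_2(A)|,
\]
the supremum being over Borel sets. In particular, $\dTV(\omega+\nu,\omega)=|\nu|$. Points of a counting measure are listed with multiplicity, and $\mu^j_{\neq}$ consists of the $j$-tuples of different entries of that list.

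\subsection{Poisson and binomial processes}
We denote by $\eta$ a Poisson process on $\XX$ with $\sigma$-finite intensity measure $\bK$. We denote by $\beta_n=\delta_{X_1}+\dots+\delta_{X_n}$ a binomial process, where the $X_i$ are independent with law $\bK_1$; in this case $\bK:=n\bK_1$. For $\mu\in\{\eta,\beta_n\}$ and measurable $g\ge0$,
\begin{equation}\label{eq:factorial}
\bE\sum_{x\in\mu^j_{\neq}}g(x)=c_j\int_{\XX^j}g\,\dd\bK^j,\qquad
c_j:=\begin{cases}1,&\mu=\eta,\\ (n)_j/n^j,&\mu=\beta_n,\end{cases}
\end{equation}
where $(n)_j=n(n-1)\cdots(n-j+1)$. We use two more standard facts. A sum of independent Poisson processes is a Poisson process, and the intensity measures add. A Poisson number, with mean $a$, of independent points with law $\mathbf Q$ forms a Poisson process with intensity measure $a\mathbf Q$. See \cite[Chapters 3 and 4]{LP} for all of this.

\subsection{Kantorovich--Rubinstein distance}
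For point processes $\xi,\zeta$ on $\YY$ with finite intensity measures, $\dKR(\xi,\zeta)$ is the infimum of $\bE\,\dTV(\xi,\zeta)$ over all couplings. Let $\cL$ be the class of measurable $h\colon\NY\to\mathbb R$ with $|h(\omega_1)-h(\omega_2)|\le\dTV(\omega_1,\omega_2)$ for all $\omega_1,\omega_2$. Kantorovich duality (\cite[Theorem 5.10]{Villani}; see also \cite[Section 2.5]{DST}) states that
\begin{equation}\label{eq:dual}
\dKR(\xi,\zeta)=\sup_{h\in\cL}|\bE h(\xi)-\bE h(\zeta)|.
\end{equation}
These expectations exist because $|h(\omega)|\le|h(0)|+|\omega|$. The triangle inequality for $\dKR$ is immediate from \eqref{eq:dual}.

\subsection{A discrete gradient}
For $h\in\cL$, let $D_yh(\omega):=h(\omega+\delta_y)-h(\omega)$. Then $|D_yh|\le1$. Applying the Lipschitz property at $\omega$ and at $\omega+\delta_y$ gives
\begin{equation}\label{eq:second}
|D_yh(\omega+\nu)-D_yh(\omega)|\le2|\nu|,\qquad \omega,\nu\in\NY,\ y\in\YY.
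\end{equation}

\section{Main result}\label{sec:main}

Fix $k\ge1$, a symmetric measurable set $\dom f\subset\XX^k$ and a symmetric measurable map $f\colon\dom f\to\YY$. For $\mu\in\{\eta,\beta_n\}$ let
\[
\xi:=\frac1{k!}\sum_{x\in\mu^k_{\neq}\cap\dom f}\delta_{f(x)}.
\]
By \eqref{eq:factorial}, its intensity measure is
\begin{equation}\label{eq:L}
\bL(A)=\frac{c_k}{k!}\,\bK^k(f^{-1}(A)).
\end{equation}
We assume that $\lambda:=\bE|\xi|=|\bL|$ is finite. This is automatic for binomial input. For Poisson input with $\lambda=\infty$, the bounds are read as $+\infty$, as in \cite[Remark 3.2(ii)]{DST}, and there is nothing to prove.

Let $q_n:=(n-k)_k/(n)_k$ for $n\ge k$ and $q_n:=0$ for $n<k$, and set
\[
\Delta:=\begin{cases}\bE|\xi|^2-\lambda-\lambda^2,&\mu=\eta,\\ \bE|\xi|^2-\lambda-q_n\lambda^2,&\mu=\beta_n.\end{cases}
\]
Finally, let $r(\dom f):=\max_{1\le\ell\le k-1}\rho_\ell$, where
\[
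\rho_\ell:=\int_{\XX^\ell}\Big(\int_{\XX^{k-\ell}}\one\big((x,y)\in\dom f\big)\,\bK^{k-\ell}(\dd y)\Big)^2\,\bK^\ell(\dd x),
\]
and $r(\dom f):=0$ if $k=1$. Both $\Delta$ and $r(\dom f)$ may be infinite.

\begin{theorem}\label{thm:main}
Let $\zeta$ be a Poisson process on $\YY$ whose intensity measure $\bM$ is finite. If $\mu=\eta$, then
\begin{equation}\label{eq:mainP}
\dKR(\xi,\zeta)\le\dTV(\bL,\bM)+\Delta.
\end{equation}
If $\mu=\beta_n$, then
\begin{equation}\label{eq:mainB}
\dKR(\xi,\zeta)\le\dTV(\bL,\bM)+\Delta+\frac{k^2}{n}\lambda^2.
\end{equation}
In both cases,
\begin{equation}\label{eq:mainr}
0\le\Delta\le\frac{2^k}{k!}\,r(\dom f).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{DST} asserts \eqref{eq:mainP} and \eqref{eq:mainB} with $2\Delta$ in place of $\Delta$ and $6^kk!$ in place of $k^2$, together with $2\Delta\le2^{k+1}r(\dom f)/k!$. Since $\Delta\ge0$ and $k^2\le6^kk!$, all of its inequalities follow from Theorem \ref{thm:main}, under the same hypotheses.
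\end{remark}

\section{A replacement principle}\label{sec:replace}

The special form of $\xi$ plays no role in this section. We begin with a Taylor estimate in which an increment $\alpha$ is added at $\omega+\nu$, while the gradient is taken at $\omega$.

\begin{lemma}\label{lem:taylor}
For $h\in\cL$ and $\omega,\nu,\alpha\in\NY$,
\[
\Big|h(\omega+\nu+\alpha)-h(\omega+\nu)-\int_\YY D_yh(\omega)\,\alpha(\dd y)\Big|\le2|\nu||\alpha|+|\alpha|(|\alpha|-1).
\]
\end{lemma}

\begin{proof}
Write $\alpha=\delta_{y_1}+\dots+\delta_{y_s}$ and add these points in order. The expression inside the absolute value equals
\[
\sum_{j=1}^s\big(D_{y_j}h(\omega+\nu+\delta_{y_1}+\dots+\delta_{y_{j-1}})-D_{y_j}h(\omega)\big).
\]
By \eqref{eq:second}, the $j$th term has modulus at most $2(|\nu|+j-1)$. Now sum over $j$.
\end{proof}

\begin{proposition}\label{prop:replace}
Let $\xi_1,\dots,\xi_m$ be point processes on $\YY$ with $\lambda_i:=\bE|\xi_i|<\infty$. Let $\sim$ be a reflexive symmetric relation on $\{1,\dots,m\}$ such that each $\xi_i$ is independent of the family $(\xi_j)_{j\not\sim i}$. Put $\Xi:=\xi_1+\dots+\xi_m$, and let $Z$ be a Poisson process with the same intensity measure as $\Xi$. Then
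\[
\dKR(\Xi,Z)\le\bE\big[|\Xi|(|\Xi|-1)\big]-(\bE|\Xi|)^2+2\sum_{i\sim j}\lambda_i\lambda_j,
\]
where the sum is over ordered pairs and includes $i=j$.
\end{proposition}

\begin{proof}
Let $\bL_i$ be the intensity measure of $\xi_i$. Take Poisson processes $\zeta_i$ with intensity measures $\bL_i$, independent of each other and of $(\xi_1,\dots,\xi_m)$. We may assume that $Z=\zeta_1+\dots+\zeta_m$. Put
\[
\nu_i:=\sum_{j<i,\ j\sim i}\xi_j,\qquad \omega_i:=\sum_{j<i,\ j\not\sim i}\xi_j+\sum_{j>i}\zeta_j.
\]
For $h\in\cL$, exchanging one summand at a time gives
\begin{equation}\label{eq:telescope}
h(\Xi)-h(Z)=\sum_{i=1}^m\big(h(\omega_i+\nu_i+\xi_i)-h(\omega_i+\nu_i+\zeta_i)\big).
\end{equation}
Apply Lemma \ref{lem:taylor} to both terms of the $i$th difference, with $\omega=\omega_i$, $\nu=\nu_i$ and $\alpha=\xi_i$ or $\alpha=\zeta_i$. The terms $h(\omega_i+\nu_i)$ cancel. The first-order terms cancel in expectation: each of $\xi_i$ and $\zeta_i$ is independent of $\omega_i$ and has intensity measure $\bL_i$, so
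\[
\bE\int_\YY D_yh(\omega_i)\,\xi_i(\dd y)=\int_\YY\bE D_yh(\omega_i)\,\bL_i(\dd y)=\bE\int_\YY D_yh(\omega_i)\,\zeta_i(\dd y).
\]
Only the two remainders are left. Since $|\zeta_i|$ is Poisson distributed with mean $\lambda_i$ and is independent of $\nu_i$, the expectation of the $i$th difference has modulus at most
\[
2\,\bE\big[|\nu_i||\xi_i|\big]+\bE|\xi_i|^2-\lambda_i+2\lambda_i\,\bE|\nu_i|+\lambda_i^2.
\]
Summing over $i$, and using \eqref{eq:dual} and the symmetry of $\sim$, we obtain
\[
\dKR(\Xi,Z)\le\sum_{i\sim j}\big(\bE\big[|\xi_i||\xi_j|\big]+\lambda_i\lambda_j\big)-\bE|\Xi|.
\]
This is the assertion, because $\bE[|\xi_i||\xi_j|]=\lambda_i\lambda_j$ for $i\not\sim j$, and hence
\[
\sum_{i\sim j}\big(\bE\big[|\xi_i||\xi_j|\big]-\lambda_i\lambda_j\big)=\bE|\Xi|^2-(\bE|\Xi|)^2.\qedhere
\]
\end{proof}

To change the intensity measure of the target we need the following known inequality. In \cite[Remark 3.2(iv)]{DST} it is a consequence of the main theorem, so we give a direct proof.

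\begin{lemma}\label{lem:poisson}
Poisson processes $\zeta_{\bL},\zeta_{\bM}$ with finite intensity measures $\bL,\bM$ satisfy $\dKR(\zeta_\bL,\zeta_\bM)\le\dTV(\bL,\bM)$.
\end{lemma}

\begin{proof}
Let $\bL_0:=\bL\wedge\bM$, $a:=|\bL-\bL_0|$ and $a':=|\bM-\bL_0|$. By symmetry we may assume $a\ge a'$, and then $\dTV(\bL,\bM)=a$ by the Hahn decomposition. Let $N'$ be Poisson distributed with mean $a'$, and let $N$ be the sum of $N'$ and an independent Poisson variable with mean $a-a'$.

Start from an independent Poisson process with intensity measure $\bL_0$. Adding $N$ independent points with law $(\bL-\bL_0)/a$ yields a copy of $\zeta_\bL$. Adding instead $N'$ independent points with law $(\bM-\bL_0)/a'$ yields a copy of $\zeta_\bM$. (Nothing is added when the corresponding mass is zero.) On every set the two copies differ by at most $\max\{N,N'\}=N$, and $\bE N=a$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

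The plan is to split $\mu$ into $n$ independent layers and to apply Proposition \ref{prop:replace} to the $k$-tuples whose points lie in different layers. For binomial input these are all the tuples. For Poisson input the remaining ones become negligible as $n\to\infty$. Before doing so we dispose of \eqref{eq:mainr}, by the usual second-moment count (compare \cite[Lemma 6.1]{DST}).

\begin{lemma}\label{lem:moment}
For both types of input,
\[
\Delta=\sum_{\ell=1}^{k-1}\frac{c_{2k-\ell}}{\ell!\,((k-\ell)!)^2}\,\rho_\ell.
\]
\end{lemma}

\begin{proof}
For binomial input with $n<k$ both sides vanish, so we exclude this case. The variable $|\xi|^2$ counts ordered pairs of $k$-element subsets of $\mu$ that both lie in $\dom f$. A pair with exactly $\ell$ common points arises from $\ell!\,((k-\ell)!)^2$ tuples $(x,y,z)\in\mu_{\neq}^{2k-\ell}$, where $x$ lists the common points and $y,z$ list the remaining points of the two subsets. By \eqref{eq:factorial}, the pairs with $1\le\ell\le k-1$ contribute the stated sum to $\bE|\xi|^2$. Those with $\ell=k$ contribute $\lambda$. By \eqref{eq:factorial} and \eqref{eq:L}, those with $\ell=0$ contribute $(c_{2k}/c_k^2)\lambda^2$, and $c_{2k}/c_k^2$ equals $1$ for $\eta$ and $q_n$ for $\beta_n$.
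\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The coefficient of $\rho_\ell$ in Lemma \ref{lem:moment} lies between $0$ and $\binom k\ell/k!$, which proves \eqref{eq:mainr}. For the other two bounds, Lemma \ref{lem:poisson} and the triangle inequality allow us to take $\bM=\bL$. If $\mu=\beta_n$ with $n<k$, then $\xi=\zeta=0$, so this case is trivial.

Let $n\ge k$ and write $\mu=\mu_1+\dots+\mu_n$, where the $\mu_i$ are independent and have intensity measure $\bK/n$. For $\mu=\beta_n$ take $\mu_i=\delta_{X_i}$. For $\mu=\eta$ the integer $n$ is arbitrary and the $\mu_i$ are Poisson processes. For $I=\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$ define
\[
\xi_I:=\sum_{x_1\in\mu_{i_1}}\cdots\sum_{x_k\in\mu_{i_k}}\one\big((x_1,\dots,x_k)\in\dom f\big)\,\delta_{f(x_1,\dots,x_k)},\qquad \Xi_n:=\sum_I\xi_I.
\]
By independence of the layers, every $\xi_I$ has intensity measure $A\mapsto n^{-k}\bK^k(f^{-1}(A))$. Also, $\xi_I$ is independent of $(\xi_J)_{J\cap I=\varnothing}$. Hence Proposition \ref{prop:replace} applies, with $I\sim J$ meaning $I\cap J\neq\varnothing$.

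The proportion of pairs $(I,J)$ that intersect is $1-\binom{n-k}k/\binom nk=1-q_n$. It is at most the average of $\#(I\cap J)$ over all pairs, that is,
\begin{equation}\label{eq:q}
0\le1-q_n\le k^2/n.
\end{equation}
Thus, if $Z_n$ is a Poisson process with the intensity measure of $\Xi_n$,
\begin{equation}\label{eq:key}
\dKR(\Xi_n,Z_n)\le\bE\big[|\Xi_n|(|\Xi_n|-1)\big]-(\bE|\Xi_n|)^2+2(1-q_n)(\bE|\Xi_n|)^2.
\end{equation}

In the binomial case $\Xi_n=\xi$. The right-hand side of \eqref{eq:key} is then $\Delta+(1-q_n)\lambda^2$, and \eqref{eq:q} gives \eqref{eq:mainB}.

In the Poisson case $\Xi_n\le\xi$ as measures, and by \eqref{eq:L} the intensity measure of $\Xi_n$ is $p_n\bL$, where $p_n:=(n)_k/n^k$. Therefore $\dKR(\xi,\Xi_n)\le\bE|\xi-\Xi_n|=(1-p_n)\lambda$, and $\dKR(Z_n,\zeta)\le(1-p_n)\lambda$ by Lemma \ref{lem:poisson}. As $s(s-1)$ is nondecreasing on the nonnegative integers, \eqref{eq:key} yields
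\[
\dKR(\xi,\zeta)\le2(1-p_n)\lambda+\bE\big[|\xi|(|\xi|-1)\big]-p_n^2\lambda^2+2(1-q_n)p_n^2\lambda^2.
\]
When $n\to\infty$, both $p_n$ and $q_n$ tend to $1$, so the right-hand side tends to $\Delta$. This proves \eqref{eq:mainP}.
\end{proof}

\section{Optimality of the constant}\label{sec:sharp}

For $k=1$ we have $\Delta=0$. For every other $k$, the coefficient of $\Delta$ in \eqref{eq:mainP} cannot be lowered.

\begin{proposition}
For each $k\ge2$ there is a family of examples with Poisson input and $\bM=\bL$ along which $\dKR(\xi,\zeta)/\Delta\to1$.
\end{proposition}

\begin{proof}
Let $\bK$ be $\varepsilon$ times Lebesgue measure on $\XX=[0,k)$, and let $\YY$ be a single point. Let $\dom f$ consist of the tuples having one coordinate in each interval $[i-1,i)$, $1\le i\le k$. Then $|\xi|$ is a product of $k$ independent Poisson variables with mean $\varepsilon$. Hence $\lambda=\varepsilon^k$ and, as $\varepsilon\to0$,
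\[
\Delta=(\varepsilon+\varepsilon^2)^k-\varepsilon^k-\varepsilon^{2k}=k\varepsilon^{k+1}+O(\varepsilon^{k+2}).
\]
The function $h(\omega):=\big||\omega|-1\big|=|\omega|-1+2\cdot\one(|\omega|=0)$ belongs to $\cL$. Since $\bE|\xi|=\bE|\zeta|$, we get
\begin{align*}
\dKR(\xi,\zeta)&\ge2\big(\bP(|\xi|=0)-\bP(|\zeta|=0)\big)\\
&=2\big(1-(1-e^{-\varepsilon})^k-e^{-\varepsilon^k}\big)=k\varepsilon^{k+1}+O(\varepsilon^{k+2}).
\end{align*}
The matching upper bound is \eqref{eq:mainP}.
\end{proof}

\end{document}
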